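\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\def\F{\mathbb{F}}
\def\M{\mathcal{M}}
\def\eps{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}

\title{On the uniqueness of patterns of quadratic residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
Annotation.
\end{center}

{\it\small
We prove that almost every $x\in\F_p$ is determined by the Legendre symbols of $x+1,\dots,x+H$ as soon as $H/\log^4p\to\infty$. This is an almost--everywhere form of a conjecture of Boneh and Lipton, with a larger power of the logarithm. The classical argument needs $H\gg\sqrt p$. The same method gives the Katz--Sarnak moments for hyperelliptic curves of large genus whose branch points lie in an arbitrary interval of length $p^\eps$.
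}

\section{Introduction}

Fix an odd prime $p$ and a non--trivial multiplicative character $\chi$ of $\F_p$, with $\chi(0)=0$. The main example is the Legendre symbol. The {\it signature} of length $H$ of an element $x\in\F_p$ is the word
\[
 \sigma_H(x)=(\chi(x+1),\chi(x+2),\dots,\chi(x+H))\,.
\]
Damg\aa rd \cite{Damgard} proposed the map $x\mapsto\sigma_H(x)$ as a pseudorandom generator. The recovery of a hidden shift, or of a hidden polynomial, from such values has been studied in many papers, see \cite{BBUV}, \cite{BGKS}, \cite{KKK}, \cite{RS}. It is not known, however, whether a short signature determines $x$ at all. For the Legendre symbol, Boneh and Lipton \cite{BL} conjectured that $\sigma_H$ is injective if $p$ is large and $H=\lceil 2\log^2p\rceil$. The Weil bound gives injectivity for
\begin{equation}\label{f:sqrt}
 H\gg\sqrt p\,,
\end{equation}
see \cite{Shoup} (the extra logarithm there can be removed using Lemma \ref{l:orbit} below). Corrigan-Gibbs and Wu \cite{CW} assumed the conjecture in order to relate the inversion of Jacobi signatures to factoring, and Feng \cite{Feng} has recently made their reduction independent of it.

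In applications $x$ is random, so the basic question is whether a short signature determines {\it almost every} $x$. Put
\[
 C(H)=|\{(x,y)\in\F_p^2~:~x\ne y,\ \sigma_H(x)=\sigma_H(y)\}|\,.
\]
We would like to have $C(H)=o(p)$. The standard moment computation gives
\begin{equation}\label{f:known}
 C(H)\ll p\log^2p\quad(H\ge2\log p+2)\,,\qquad\quad C(H)\ll_\eps p\quad(H\ge p^\eps)\,,
\end{equation}
see \eqref{f:E(k)} and \eqref{f:normalized} below. So a typical signature has few preimages, but these bounds allow every signature to occur twice. The difficulty is that the error term permitted by the Riemann hypothesis for curves is at least as large as the contribution of the diagonal $x=y$. We know of no published proof that $C(H)=o(p)$ for any $H\le p^{1/2-\eps}$.

Here we answer this question for signatures of polylogarithmic length.

\begin{theorem}\label{t:main}
For every integer $H$ with $2\log p+2\le H\le p$ one has
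\begin{equation}\label{f:main}
 C(H)\ll\frac{p\log^4p}{H}\,,
\end{equation}
with an absolute implied constant. In particular, if $H/\log^4p\to\infty$, then all but $o(p)$ elements of $\F_p$ are determined by their signatures of length $H$.

More generally, let $d\ge1$ and $2d\log p+2\le H\le p$. Then the number of pairs of distinct monic squarefree polynomials $f_1,f_2\in\F_p[X]$ of degree $d$ such that $\chi(f_1(t))=\chi(f_2(t))$ for $t=1,\dots,H$ is
\begin{equation}\label{f:main_d}
 O_d\left(\frac{p^d(\log p)^{2d+2}}{H}\right).
\end{equation}
\end{theorem}

The Legendre symbol has at most $2^H+H$ signatures of length $H$, so in this case only the power of the logarithm in our range can be lowered. We stress that Theorem \ref{t:main} does not prove the conjecture of Boneh and Lipton itself, which concerns all pairs and the length $2\log^2p$.

For longer windows we obtain more than uniqueness: almost every window is nearly orthogonal to all the others.

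\begin{theorem}\label{t:orthogonal}
Let $\eps\in(0,1]$ and $p^\eps\le H\le p$. Then for all but $O_\eps(p^{1-\eps/3})$ elements $x\in\F_p$ one has
\[
 \max_{y\ne x}\left|\sum_{t=1}^H\chi(x+t)\overline{\chi(y+t)}\right|\le Hp^{-\eps^2/56}\,.
\]
\end{theorem}

Our last main result has no exceptional set. For $T\subseteq\F_p$ with $|T|=2g+1$ let $Y_T$ be the smooth projective curve of genus $g$ given by $y^2=\prod_{t\in T}(t-x)$, and put
\[
 \alpha_j(T)=p^{-j/2}\left(|Y_T(\F_{p^j})|-p^j-1\right).
\]
If $T$ runs over all such subsets of $\F_p$ and $p\to\infty$, then these numbers are distributed like $-\mathrm{tr}\,(U^j)$ for a random $U\in\mathrm{USp}(2g)$, see \cite{KS}. The completion method allows one to restrict $T$ to an interval only if its length exceeds $\sqrt p$. We show that any fixed moment is already correct on intervals of length $p^\eps$, provided that the genus is large enough.

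\begin{theorem}\label{t:moments}
Let $g,j_1,\dots,j_m$ be positive integers, $n=j_1+\dots+j_m$ and $\eps>0$. Let $I\subseteq\F_p$ be an interval with $|I|\ge\max\{p^{n/(2g)+\eps},2g+1\}$. Then
\begin{equation}\label{f:moments}
 \mathop{\mathbb E}_{T\subseteq I}\ \prod_{i=1}^m\alpha_{j_i}(T)
 =\mathop{\mathbb E}_{T\subseteq\F_p}\ \prod_{i=1}^m\alpha_{j_i}(T)+O_{g,\eps}\left(p^{-\eps/(2g+6)}\right),
\end{equation}
where $\mathbb E$ denotes the mean over subsets of size $2g+1$. Up to the same error, the mean of $\alpha_1(T)^n$ over $T\subseteq I$ is the $n$th moment of the standard Gaussian law.
\end{theorem}

All three theorems rest on one estimate. In an $n$--dimensional family of character sums which is invariant under affine substitutions, the Riemann hypothesis for curves leaves about $p^{n/2}$ members that could be biased on $\{1,\dots,H\}$. We reduce this number to about $p^{n/2}/H$.

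For a single shifted character, that is for $n=1$, estimates of this kind were obtained by Shao \cite{Shao}, who improved on Heath-Brown \cite{HB}, and, for runs of quadratic residues, by Shkredov \cite{Sh}. Our proofs use the substitutions $t\mapsto u+qt$ of Burgess \cite{Burgess}, which also appear in the attacks of \cite{BBUV}, \cite{KKK}. Lemma \ref{l:expansion} extends the Fourier argument of \cite[Proposition 1.3]{Shao} and \cite[Lemma 2]{BKS} to an arbitrary action of the affine group. From \cite{Sh} we take the two devices which keep the losses logarithmic: exact patterns of length about $\log p$ are used in place of moments, and prime divisors are counted in place of all divisors.

Section \ref{sec:def} contains the notation and the results of Weil that we quote. Theorem \ref{t:main} is proved in Section \ref{sec:proof}, and Theorems \ref{t:orthogonal} and \ref{t:moments} in Section \ref{sec:large}. The final section gives two further applications.

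\section{Definitions}\label{sec:def}

We write $[H]=\{1,\dots,H\}$, $e(x)=e^{2\pi ix/p}$ and $\log=\log_2$. Implied constants depend only on the parameters shown in subscripts; they never depend on $\chi$. For $\varphi:\F_p\to\mathbb C$ put $\widehat\varphi(\xi)=\sum_t\varphi(t)e(-\xi t)$. The set of monic polynomials of degree $d$ over $\F_p$ is denoted by $\M_d$, and the order of $\chi$ by $\ell$.

An {\it affine family} is a finite set $\Omega$ with the following two structures. First, for all $u\in\F_p$ and $q\in\F_p^*$ there is a map $F\mapsto F^{u,q}$ of $\Omega$ to itself, and
\begin{equation}\label{f:action}
 F^{0,1}=F\,,\qquad(F^{u,q})^{u',q'}=F^{u+qu',\,qq'}\,.
\end{equation}
These maps are therefore bijections. Secondly, to each $F\in\Omega$ there is attached a function $\varphi_F:\F_p\to\mathbb C$ with $|\varphi_F|\le1$, and
\begin{equation}\label{f:covariance}
 \varphi_{F^{u,q}}(t)=c\cdot\varphi_F(u+qt)\,,
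\end{equation}
where $|c|=1$ and $c$ does not depend on $t$. We say that the family is {\it $A$--flat} if $|\widehat\varphi_F(\xi)|\le A\sqrt p$ for all $F\in\Omega$ and $\xi\in\F_p$. For an integer $1\le H\le p$ and $\delta\in(0,1]$ put
\[
 S_F(H)=\sum_{t\in[H]}\varphi_F(t)\,,\qquad E(H,\delta)=\{F\in\Omega~:~|S_F(H)|\ge\delta H\}\,.
\]

Here is our main example. Let $d_1,d_2\ge0$ and $n=d_1+d_2\ge1$. For $F=(f_1,f_2)\in\M_{d_1}\times\M_{d_2}$ put
\[
 \varphi_F(t)=\chi(f_1(t))\overline{\chi(f_2(t))}\,,\qquad
 F^{u,q}=\left(q^{-d_1}f_1(u+qX),\ q^{-d_2}f_2(u+qX)\right).
\]
The pairs for which $f_1/f_2$ is not an $\ell$th power in $\overline{\F}_p(X)$ form an affine family, which we denote by $\Omega_{d_1,d_2}$.

We use Weil's theorem in two forms. The first one (see \cite[Chapter II]{Schmidt}, \cite[Chapter 11]{IK}) says that if $P\in\F_p[X]$ has at most $n$ distinct roots and is not an $\ell$th power over $\overline{\F}_p$, then $|\sum_t\chi(P(t))e(\xi t)|\le n\sqrt p$ for every $\xi$. Taking $P=f_1f_2^{\ell-1}$, we see that $\Omega_{d_1,d_2}$ is $n$--flat.

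The second form (see \cite[Chapters 4 and 9]{Rosen}) concerns a non--principal Dirichlet character $\psi$ of $\F_p[X]$ to a modulus of degree at most $k$. It says that $\sum_{d\ge0}z^d\sum_{f\in\M_d}\psi(f)$ is a product of at most $k-1$ factors $1-\gamma z$ with $|\gamma|\le\sqrt p$. Hence $|\sum_{f\in\M_d}\psi(f)|\le k^dp^{d/2}$.

Now take a list $t_1,\dots,t_s,t'_1,\dots,t'_{s'}$ of elements of $\F_p$ which contains at most $k$ distinct values, one of which occurs exactly once. Then
\[
 \psi(f)=\prod_i\chi(f(t_i))\prod_j\overline{\chi(f(t'_j))}
\]
is a non--principal character modulo the product of $X-t$ over the distinct values $t$. It follows that
\begin{equation}\label{f:Weil}
 \left|\sum_{F\in\M_{d_1}\times\M_{d_2}}\prod_i\varphi_F(t_i)\prod_j\overline{\varphi_F(t'_j)}\right|
 =\left|\sum_{f\in\M_{d_1}}\psi(f)\right|\left|\sum_{f\in\M_{d_2}}\psi(f)\right|\le k^np^{n/2}\,.
\end{equation}

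\section{The proof of the main result}\label{sec:proof}

We begin with two lemmas. The first one shows that few translates of a given member of the family can be biased.

\begin{lemma}\label{l:orbit}
Let $\Omega$ be an $A$--flat affine family. Then for any $F\in\Omega$
\[
 |\{u\in\F_p~:~F^{u,1}\in E(H,\delta)\}|\le\frac{A^2p}{\delta^2H}\,.
\]
\end{lemma}

\begin{proof}
By \eqref{f:covariance} and the Parseval identity,
\[
 \sum_{u\in\F_p}|S_{F^{u,1}}(H)|^2
 =\frac1p\sum_\xi|\widehat\varphi_F(\xi)|^2\Big|\sum_{t\in[H]}e(\xi t)\Big|^2\le A^2pH\,.
\]
Each of the counted $u$ contributes at least $\delta^2H^2$ to the left--hand side.
\end{proof}

The second lemma says that a set which is sparse along translations must expand under small affine substitutions. It makes no assumption on the size of the set.

\begin{lemma}\label{l:expansion}
Let $\Omega$ be an affine family and $E,E'\subseteq\Omega$. Let $4\le L\le h\le p$, where $h$ is an integer and $L<p$, and let $Q$ be the set of primes in $(L/2,L]$. Suppose that $\rho,\theta>0$ are such that for every $F\in E$
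\begin{itemize}
\item[\rm(a)] there are at most $\rho p$ elements $u\in\F_p$ with $F^{u,1}\in E$;
\item[\rm(b)] there are at least $\theta h|Q|$ pairs $(u,q)$, $0\le u<h$, $q\in Q$, with $F^{u,q}\in E'$.
\end{itemize}
Then
\[
 |E|\ll\theta^{-2}\left(\rho+\frac{\log p}{L}\right)|E'|\,.
\]
\end{lemma}

\begin{proof}
For $G\in\Omega$ let $\nu(G)$ be the number of triples $(F,u,q)$ with $F\in E$, $0\le u<h$, $q\in Q$ and $F^{u,q}=G$. By (b) and the Cauchy--Schwarz inequality,
\begin{equation}\label{f:CS}
 (\theta h|Q||E|)^2\le|E'|\cdot\|\nu\|^2\,,
\end{equation}
where the norm is that of $\ell^2(\Omega)$. Our task is to bound $\|\nu\|$.

Let $U_u$ and $D_q$ be the unitary operators on $\ell^2(\Omega)$ which send the point mass at $F$ to the point masses at $F^{u,1}$ and at $F^{0,q}$, respectively. From \eqref{f:action} we get
\[
 U_uU_{u'}=U_{u+u'}\,,\qquad U_uD_q=D_qU_{qu}\,,\qquad
 \nu=\sum_{q\in Q}\ \sum_{0\le u<h}D_qU_u1_E\,.
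\]
The space $\ell^2(\Omega)$ is the orthogonal sum of the subspaces
\[
 V_\xi=\{v~:~U_uv=e(-\xi u)v\ \mbox{ for all }u\}\,,\qquad\xi\in\F_p\,,
\]
and the second relation above shows that $D_q$ maps $V_\xi$ into $V_{q\xi}$. The projection of $1_E$ to $V_\xi$ is $v_\xi=p^{-1}\sum_ue(\xi u)U_u1_E$. We have
\begin{equation}\label{f:components}
 \sum_\xi\|v_\xi\|^2=|E|\,,\qquad\|v_0\|^2=\langle v_0,1_E\rangle\le\rho|E|\,,
\end{equation}
where the inequality follows from (a).

Put $M=\lceil p/(4h)\rceil$ and consider the Fej\'er kernel
\[
 w(u)=\frac1{M^2}\Big|\sum_{j=0}^{M-1}e(ju)\Big|^2=\sum_{|\xi|<M}c_\xi e(\xi u)\,,\qquad
 0\le c_\xi\le\frac1M\le\frac{4h}p\,.
\]
If $0\le u<h$, then all the numbers $e(ju)$ have arguments in $[0,\pi/2]$, and so $w(u)\ge1/2$. Since $w\ge0$, we obtain the pointwise inequality
\begin{equation}\label{f:majorant}
 0\le\nu\le2\sum_{q\in Q}\sum_{u\in\F_p}w(u)D_qU_u1_E
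 =2p\sum_{q\in Q}\sum_{|\xi|<M}c_\xi D_qv_\xi\,.
\end{equation}

In the last sum $|q\xi|\le L(M-1)<p/4$. Therefore two terms are orthogonal unless the products $q\xi$ are equal as integers. A non--zero integer of absolute value less than $p$ has at most $\omega=\log p/\log(L/2)$ divisors in $Q$, and hence at most $\omega$ representations as $q\xi$. We group the terms of \eqref{f:majorant} according to $q\xi$ and apply the Cauchy--Schwarz inequality in each group. In view of \eqref{f:components} this gives
\[
 \|\nu\|^2\le64h^2\Big(|Q|^2\|v_0\|^2+\omega\sum_{q\in Q}\ \sum_{0<|\xi|<M}\|v_\xi\|^2\Big)
 \le64h^2|Q|^2|E|\left(\rho+\frac\omega{|Q|}\right).
\]
By Chebyshev's estimate $|Q|\gg L/\log L$, so that $\omega/|Q|\ll(\log p)/L$. The lemma now follows from \eqref{f:CS}.
\end{proof}

Theorem \ref{t:main} is a special case of the next statement.

\begin{theorem}\label{t:constant}
Let $n=d_1+d_2\ge1$ and $n\log p+2\le H\le p$. Let $E(H)$ be the set of $F\in\Omega_{d_1,d_2}$ such that all non--zero values of $\varphi_F$ on $[H]$ are equal. Then
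\[
 |E(H)|\ll_n\frac{p^{n/2}(\log p)^{n+2}}{H}\,.
\]
\end{theorem}

\begin{proof}
Put $m=\lceil\frac n2\log p\rceil$ and $k=2m$, so that $n\le k\le H$. We first treat windows of length $k$. For $F\in\M_{d_1}\times\M_{d_2}$ write $z_i=\varphi_F(2i-1)\overline{\varphi_F(2i)}$ and
\[
 W(F)=\prod_{i=1}^m|1+z_i|^2=\sum_{J,J'\subseteq[m]}\ \prod_{i\in J}z_i\prod_{i\in J'}\overline{z_i}\,.
\]
The function $\varphi_F$ has at most $n$ zeros. Thus for $F\in E(k)$ at most $n$ of the $z_i$ vanish and the others are equal to $1$, which gives $W(F)\ge4^{m-n}$.

Sum $W(F)\ge0$ over all $F\in\M_{d_1}\times\M_{d_2}$. Each of the $2^m$ terms with $J=J'$ contributes at most $p^n$, and \eqref{f:Weil} applies to every other term. Hence
\begin{equation}\label{f:E(k)}
 |E(k)|\le4^n\left(2^{-m}p^n+k^np^{n/2}\right)\ll_np^{n/2}(\log p)^n\,.
\end{equation}
Since $E(H)\subseteq E(k)$, this proves the theorem for $H<8k$.

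Now let $H\ge8k$. We apply Lemma \ref{l:expansion} with
\[
 E=E(H)\,,\qquad E'=E(k)\,,\qquad h=\lfloor H/2\rfloor\,,\qquad L=H/(2k)\,.
\]
Clearly, $4\le L\le h<p$. If $0\le u<h$, $q\in Q$ and $t\in[k]$, then $u+qt\in[H]$. By \eqref{f:covariance}, condition (b) holds with $\theta=1$. Further, every $F\in E(H)$ satisfies $|S_F(H)|\ge H-n\ge H/2$. So $E(H)\subseteq E(H,1/2)$, and Lemma \ref{l:orbit} gives (a) with $\rho=4n^2/H$. We conclude that
\[
 |E(H)|\ll\frac{n^2+k\log p}{H}\cdot|E(k)|\,,
\]
and it remains to insert \eqref{f:E(k)}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
If $f_1,f_2\in\M_d$ are distinct and squarefree, then $f_1/f_2$ has a simple zero, and so $F=(f_1,f_2)\in\Omega_{d,d}$. If also $\chi(f_1(t))=\chi(f_2(t))$ on $[H]$, then $\varphi_F$ takes only the values $0$ and $1$ there, that is $F\in E(H)$. Theorem \ref{t:constant} with $n=2d$ gives \eqref{f:main_d}, and \eqref{f:main} is the case $d=1$.
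\end{proof}

The differences $y-x$ for which a coincidence can occur are rarer still.

\begin{corollary}\label{c:differences}
Let $4\log p+6\le H\le p$. Then the number of $a\in\F_p^*$ such that $\sigma_H(x)=\sigma_H(x+a)$ for at least one $x$ is $O(H^{-2}p\log^4p)$.
\end{corollary}

\begin{proof}
Put $H'=\lfloor H/2\rfloor$. Each such $a$ gives $H'$ pairs $(x+u,x+a+u)$, $0\le u<H'$, which are counted by $C(H')$. Now use \eqref{f:main}.
\end{proof}

\begin{remark}
{\rm For $H\gg\sqrt p\log^2p$ Corollary \ref{c:differences} leaves no differences at all. Thus, up to logarithms, bound \eqref{f:main} contains the classical range \eqref{f:sqrt} as its endpoint.}
\end{remark}

\section{Large values and moments}\label{sec:large}

We now replace exact coincidences by correlations. Let us say that an affine family has {\it dimension} $n$ if it is $n$--flat and
\begin{equation}\label{f:dimension}
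 \sum_{F\in\Omega}|S_F(K)|^{2r}\le r^{2r}K^rp^n+(2r)^nK^{2r}p^{n/2}
\end{equation}
for all positive integers $r$ and $K\le p$.

The family $\Omega_{d_1,d_2}$ has dimension $n=d_1+d_2$. To see this, extend the sum to $\M_{d_1}\times\M_{d_2}$ and expand the power. A tuple in $[K]^{2r}$ in which no value occurs exactly once takes at most $r$ values. There are at most $r^{2r}K^r$ such tuples, and each contributes at most $p^n$. To the other tuples we apply \eqref{f:Weil} with $k=2r$.

\begin{theorem}\label{t:large}
Let $\Omega$ be an affine family of dimension $n$. Let $r$ be a positive integer, $\delta\in(0,1]$ and $r^2p^{n/(2r)}\le H\le p$. Then
\[
 |E(H,\delta)|\ll_n(2/\delta)^{2r+4}\,r^{n+2}\cdot\frac{p^{n/2+n/(2r)}\log p}{H}\,.
\]
\end{theorem}

\begin{proof}
Put $k=\lceil r^2p^{n/(2r)}\rceil\le H$. For $k\le K\le p$ inequality \eqref{f:dimension} gives
\begin{equation}\label{f:normalized}
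 \delta^{2r}|E(K,\delta)|\le\sum_{F\in\Omega}\left|\frac{S_F(K)}K\right|^{2r}\le2(2r)^np^{n/2}\,.
\end{equation}
It is enough to show that
\begin{equation}\label{f:goal}
 |E(H,\delta)|\ll_n(2/\delta)^{2r+4}\,r^np^{n/2}\cdot\frac{k\log p}H\,.
\end{equation}
If $\delta H<32k$, then this follows from \eqref{f:normalized} with $K=H$.

Otherwise put $L=\delta H/(8k)\ge4$ and $h=H$. Take $F\in E(H,\delta)$ and a prime $q\le L$. For $t\in[k]$ the sum $\sum_{0\le u<H}\varphi_F(u+qt)$ differs from $S_F(H)$ by at most $2qt\le\delta H/4$. Summing over $t$ and using \eqref{f:covariance}, we get
\[
 \sum_{0\le u<H}|S_{F^{u,q}}(k)|\ge\frac34\,\delta Hk\,.
\]
The terms smaller than $\delta k/2$ contribute at most $\delta Hk/2$, and no term exceeds $k$. Hence $F^{u,q}\in E(k,\delta/2)$ for at least $\delta H/4$ values of $u$.

So Lemma \ref{l:expansion} applies to $E=E(H,\delta)$ and $E'=E(k,\delta/2)$ with $\theta=\delta/4$. By Lemma \ref{l:orbit} we can take $\rho=n^2/(\delta^2H)$. Therefore
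\[
 |E(H,\delta)|\ll_n\delta^{-4}\cdot\frac{k\log p}H\cdot|E(k,\delta/2)|\,.
\]
Bounding the last factor by \eqref{f:normalized}, we arrive at \eqref{f:goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:orthogonal}]
We may suppose that $p$ is large in terms of $\eps$. Take $r=\lceil4/\eps\rceil$ and $\delta=p^{-\eps^2/56}$. Then $2r+4\le14/\eps$, so both $\delta^{-2r-4}$ and $p^{1/r}$ are at most $p^{\eps/4}$. By Theorem \ref{t:large}, in any family of dimension two we have
\begin{equation}\label{f:two}
 |E(H,p^{-\eps^2/56})|\ll_\eps p^{1-\eps/2}\log p\ll_\eps p^{1-\eps/3}\,.
\end{equation}
Apply this to $\Omega_{1,1}$, which consists of the pairs $(X+x,X+y)$ with $x\ne y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:moments}]
The hypothesis implies $n<2g$. In this proof all constants may depend on $g$ and $\eps$. Since $|\alpha_j(T)|\le2g$, we may suppose that $p$ is large. A translation of $T$ does not change $\alpha_j(T)$, so we may also suppose that $I=[H]$. Let $\chi$ be the Legendre symbol, $s=2g+1$ and $\delta=p^{-\eps/(2g+6)}$.

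For $x\in\F_{p^j}$ put $P_x(X)=\prod_{i=0}^{j-1}(X-x^{p^i})\in\M_j$. If $t\in\F_p$, then the quadratic character of $\F_{p^j}$ takes the value $\chi(P_x(t))$ at $t-x$. The curve $Y_T$ has one point at infinity, and hence
\[
 p^{j/2}\alpha_j(T)=\sum_{x\in\F_{p^j}}\ \prod_{t\in T}\chi(P_x(t))\,.
\]
Let $\kappa(f)$ be the number of tuples $(x_1,\dots,x_m)$, $x_i\in\F_{p^{j_i}}$, with $P_{x_1}\cdots P_{x_m}=f$. Every $x_i$ is a root of $f$, so $\kappa(f)\le n^m\ll1$. We obtain
\begin{equation}\label{f:expansion}
 \mathop{\mathbb E}_{T\subseteq I}\ \prod_{i=1}^m\alpha_{j_i}(T)=p^{-n/2}\sum_{f\in\M_n}\kappa(f)\mu(f)\,,
 \qquad\mu(f)=\mathop{\mathbb E}_{T\subseteq I}\ \prod_{t\in T}\chi(f(t))\,.
\end{equation}

There are at most $p^{n/2}$ squares in $\M_n$. If $f$ is one of them, then the product over $T$ equals $1$ unless $T$ contains a root of $f$. Thus $\mu(f)=1+O(1/H)$.

The other polynomials $f$ form the family $\Omega_{n,0}$. By inclusion--exclusion, the sum of $\prod_i\chi(f(t_i))$ over $s$--tuples of distinct elements of $I$ is a linear combination, with bounded coefficients, of the products
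\[
 \prod_{B\in\pi}\ \sum_{t\in I}\chi(f(t))^{|B|}\,,
\]
where $\pi$ runs over the partitions of $[s]$. A block of odd size gives the factor $S_f(H)$, and a block of even size gives a factor between $0$ and $H$. So each product is at most $\max\{|S_f(H)|,\sqrt H\}^s$ in absolute value. The number of tuples is $\gg H^s$, and therefore
\[
 |\mu(f)|\ll|S_f(H)/H|^{2g+1}+H^{-g-1/2}\,.
\]

Since $H^g\ge p^{n/2}$, the sum of the second term over all $f$ is at most $p^{n/2}H^{-1/2}\le\delta p^{n/2}$. For the first term we use \eqref{f:normalized} and Theorem \ref{t:large}, both with $r=g$:
\begin{align*}
 \sum_{f\in\Omega_{n,0}}\left|\frac{S_f(H)}H\right|^{2g+1}
 &\le\delta\sum_{f\in\Omega_{n,0}}\left|\frac{S_f(H)}H\right|^{2g}+|E(H,\delta)|\\
 &\ll p^{n/2}\left(\delta+\delta^{-2g-4}p^{-\eps}\log p\right)\ll\delta p^{n/2}\,.
\end{align*}

We have shown that the mean in \eqref{f:expansion} equals
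\[
 p^{-n/2}\sum_{f\in\M_n,\ f\ \mathrm{is\ a\ square}}\kappa(f)+O(\delta)\,.
\]
The main term does not depend on $I$, and $I=\F_p$ is allowed. This gives \eqref{f:moments}.

If all $j_i$ are equal to $1$, then the last sum counts the tuples in $\F_p^n$ in which every value occurs an even number of times. There are none for odd $n$, and there are $(n-1)!!\,p^{n/2}+O(p^{n/2-1})$ for even $n$. This gives the Gaussian moments.
\end{proof}

\section{Concluding remarks}

For a fixed character, or a fixed numerator of a Kloosterman sum, cancellation on almost all short intervals follows from the second moment. The exceptional set then depends on the character or on the numerator. Our argument gives one small exceptional set which serves for all of them.

\begin{theorem}\label{t:simultaneous}
Let $\eps\in(0,1]$ and $p^\eps\le H\le p$. Then for all but $O_\eps(p^{1-\eps/3})$ elements $x\in\F_p$ the inequalities
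\[
 \Big|\sum_{t\in[H]}\psi(x+t)\Big|\le Hp^{-\eps^2/56}\,,\qquad
 \Big|\sum_{t\in[H],\ x+t\ne0}e\Big(\frac\lambda{x+t}\Big)\Big|\le Hp^{-\eps^2/56}
\]
hold for all non--trivial multiplicative characters $\psi$ of $\F_p$ and all $\lambda\in\F_p^*$ simultaneously.
\end{theorem}

\begin{proof}
The pairs $(\psi,x)$ form an affine family with $\varphi(t)=\psi(x+t)$ and $(\psi,x)^{u,q}=(\psi,(x+u)/q)$. The pairs $(\lambda,x)$ form an affine family with $\varphi(t)=e(\lambda/(x+t))$, $\varphi(-x)=0$ and $(\lambda,x)^{u,q}=(\lambda/q,(x+u)/q)$. Both families are $2$--flat, because Gauss sums have absolute value at most $\sqrt p$ and Kloosterman sums at most $2\sqrt p$.

Let us check \eqref{f:dimension} with $n=2$. Add the non--negative terms with trivial $\psi$, or with $\lambda=0$, and expand the power. By orthogonality, a tuple $(t_1,\dots,t_r,t'_1,\dots,t'_r)$ contributes at most $p$ times the number of solutions $x$ of
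\[
 \prod_i(x+t_i)=\prod_i(x+t'_i)\,,\qquad\mbox{respectively,}\qquad
 \sum_i\frac1{x+t_i}=\sum_i\frac1{x+t'_i}\,.
\]
If some value occurs in the tuple exactly once, then the equation is not an identity and has at most $2r$ solutions. The remaining tuples, of which there are at most $r^{2r}K^r$, contribute at most $p^2$ each. So both families have dimension two, and \eqref{f:two} applies.
\end{proof}

Finally, we indicate where the four logarithms in \eqref{f:main} come from. Two are due to the factor $k^2$ in \eqref{f:Weil}, one to the restriction $q\le H/(2k)$, and one to the number of prime divisors of a frequency in Lemma \ref{l:expansion}. We do not see how to avoid any of them.

\bigskip

{\bf Question.} {\it Is there an absolute constant $A$ such that $C(H)=o(p)$ for $H=\lceil A\log p\rceil$?}

\end{document}
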